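\documentclass[12pt,prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Scenarios of high energy collision with self-gravity and a sharp bound on the visible energy near white holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radial test particles in the complete Schwarzschild space-time can collide with a finite but arbitrarily large energy in the center of mass frame. We take the gravity of the particles into account. For two spherical dust shells we find the full set of high energy scenarios exactly. All test particle scenarios survive and a new one appears near the singularity, but each is hidden from a remote observer above an explicit threshold. Then we abandon spherical symmetry. Let massless matter with an arbitrary profile move along a stable white hole horizon with surface gravity $\kappa$, and let it be crossed by arbitrary outgoing test particles of total corotating energy $E$. We prove that the sum $\mathcal E$ of the energies of all visible collisions, rest masses aside, obeys $\mathcal E^2\le E/\kappa$. For the Kerr-Newman metric of mass $M$ we find the optimal coefficient and show that $\mathcal E^2\le 4ME$ for every nonextremal spin and charge. The number 4 is optimal both for the Schwarzschild metric and in the extremal Kerr limit.
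\end{abstract}

\maketitle

\section{Introduction}

Ba\~nados, Silk and West (BSW) found that the energy $E_{c.m.}$ in the center of mass frame of two test particles can be arbitrarily large near an extremal Kerr horizon, if one of them is fine-tuned \cite{ban}. When a white hole is present, neither rotation nor fine-tuning is needed \cite{gp,tz}. Recently, Toporensky, Gusin, Radosz and Zaslavskii \cite{full} classified the high energy collisions of radial test particles in the complete Schwarzschild space-time. They found eight head-on scenarios and four in which one particle is at rest under the horizon. They also checked the principle of kinematic censorship \cite{cens}, which states that $E_{c.m.}$ is finite in each event. The most delicate case was that of a photon moving along the horizon.

This principle gives no upper bound, and for test particles there is none. It is therefore natural to ask (i) which scenarios survive when the particles gravitate, (ii) how much energy can be reached in events seen from infinity, and (iii) what happens for non-radial motion and rotating backgrounds.

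Self-gravity was studied earlier for the BSW effect. Kimura, Nakao and Tagoshi \cite{knt} considered two spherical shells of mass $\mu$ near an extremal Reissner-Nordstr\"om black hole, one of them fine-tuned. They showed that the outer shell displaces the horizon and limits the observable energy to $E_{c.m.}\sim M^{1/4}\mu^{3/4}$. A similar analysis was made in $2+1$ dimensions \cite{ot}, and Hod obtained the same scaling from the hoop conjecture \cite{hod}. For white holes, it is known that infalling matter can prevent outgoing matter from escaping \cite{eardley,blau,bbp}. The mechanism we use is the one found in these works. Our aim is to obtain from it a complete classification and optimal bounds, including bounds that need no spherical symmetry and no hoop conjecture.

The main result is
\begin{equation}
\mathcal E^2\le CE,\qquad C\le \frac1\kappa,\qquad C_{\text{Kerr-Newman}}\le 4M. \label{main}
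\end{equation}
Here $\mathcal E$ is the summed energy of all visible collisions between outgoing test particles and self-gravitating massless matter on the white hole horizon. The quantity $E$ is the total corotating energy of the outgoing particles, and the optimal constant $C$ depends on the horizon only.

The plan is as follows. Secs.~\ref{jun} and \ref{sce} contain the exact classification for spherical shells. In Sec.~\ref{shock} we describe massless matter on a generic horizon. The general bound is proved in Sec.~\ref{bound}, and $C$ is found for the Kerr-Newman metric in Sec.~\ref{kn}. In Sec.~\ref{both} we let two nonspherical shells gravitate and collide off the horizon. Sec.~\ref{concl} contains the conclusions. We put $G=c=1$.

\section{Junction conditions and notations\label{jun}}

Let two spherical shells with proper masses $\mu_1,\mu_2>0$ meet at the areal radius $r$. Before the collision shell 1 is on the left and shell 2 is on the right, our infinity being on the right. The shells separate three vacuum sectors: the left one $L$, the intermediate (past) one $P$ and the right one $R$. Their masses $M_L$, $M$, $M_R$ are positive. We write $f=1-2M/r$ and $f_{L,R}=1-2M_{L,R}/r$.

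Let $u_i$ be the velocity of shell $i$ and $e_i$ its unit normal pointing to the right. In sector $P$ we define
\begin{equation}
\varepsilon_i=e_i\cdot\nabla r,\quad \dot r_i=u_i\cdot\nabla r,\quad
A_i=\varepsilon_i+\dot r_i,\quad B_i=\varepsilon_i-\dot r_i,\quad A_iB_i=f .
\end{equation}
Thus $\varepsilon_i$ is the Killing energy per unit mass, taken with its sign. The quantity $A$ is the rate of growth of $r$ along a right-moving light ray, and $B$ is the rate of decrease of $r$ along a left-moving one. The signs of $(A,B)$ identify the region of the Kruskal diagram:
\[
I:(+,+),\qquad II:(-,+),\qquad III:(-,-),\qquad IV:(+,-).
\]
These are our universe, the black hole, the mirror universe and the white hole, respectively.

The relative Lorentz factor is $\gamma=\cosh\beta$, where $u_1\pm e_1=e^{\pm\beta}(u_2\pm e_2)$. The shells approach each other if $\beta>0$. Therefore
\begin{equation}
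A_1=e^\beta A_2,\qquad B_2=e^\beta B_1,\qquad fe^\beta=A_1B_2, \label{boost}
\end{equation}
\begin{equation}
E_{c.m.}^2=\mu_1^2+\mu_2^2+2\mu_1\mu_2\gamma,\qquad
\gamma=\frac{\varepsilon_1\varepsilon_2-\dot r_1\dot r_2}{f}.
\end{equation}
This is the test particle formula with $f$ taken between the shells, as in \cite{zshell}.

According to Israel's conditions \cite{israel}, $\dot r$ is continuous across a shell, while $e\cdot\nabla r$ drops by $\mu/r$ from left to right. (See \cite{lmw} for their use at a collision.) In the rest frame of the adjacent shell we thus have
\begin{equation}
A_L=A_1+\frac{\mu_1}{r},\quad B_L=B_1+\frac{\mu_1}{r},\qquad
A_R=A_2-\frac{\mu_2}{r},\quad B_R=B_2-\frac{\mu_2}{r}. \label{jump}
\end{equation}
Put $E_1=M-M_L$ and $E_2=M_R-M$. From $A_LB_L=f_L$ and $A_RB_R=f_R$ we get
\begin{equation}
\varepsilon_1=\frac{E_1}{\mu_1}-\frac{\mu_1}{2r},\qquad
\varepsilon_2=\frac{E_2}{\mu_2}+\frac{\mu_2}{2r}. \label{eps}
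\end{equation}
These relations hold for any surface pressure. For dust, $\mu_i$ and $E_i$ are constants of motion.

\section{Scenarios of collisions with self-gravity\label{sce}}

\subsection{Full set of scenarios}

Consider dust shells with fixed $M,\mu_i,E_i$ and vary the point of collision. Any point, with any pair of velocities obeying (\ref{eps}) and $\beta>0$, can be realized. Indeed, one integrates both trajectories backwards in the Kruskal diagram of mass $M$ and attaches the sectors $L$ and $R$.

By (\ref{boost}) and (\ref{eps}), $\beta$ is bounded when $r$ stays away from $2M$ and from $0$, including $r\to\infty$. Two possibilities remain.

1) $r\to2M$. Here $A_i$ and $B_i$ are bounded. If $\beta\to\infty$, eq.~(\ref{boost}) gives
\begin{equation}
A_2\to0,\qquad B_1\to0,\qquad A_1\to2\varepsilon_1,\qquad B_2\to2\varepsilon_2, \label{lim}
\end{equation}
where $\varepsilon_i$ now denote the horizon values. If both are nonzero, $\gamma\approx2|\varepsilon_1\varepsilon_2/f|$, and their signs fix the region in which $P$ lies. These are the head-on scenarios.

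If the horizon value of $\varepsilon_i$ vanishes, then $\varepsilon_i=O(f)$ by (\ref{eps}). The relation $\dot r_i^2=\varepsilon_i^2-f$ then requires $f<0$, and $|A_i|\approx|B_i|\approx|f|^{1/2}$. If this happens for one shell, $\gamma\approx|\varepsilon|\,|f|^{-1/2}$, where $\varepsilon$ refers to the other shell. These are the scenarios with a resting observer. If it happens for both shells, $\gamma\to1$.

2) $r\to0$. Now $\varepsilon_1\approx-\mu_1/2r$ and $\varepsilon_2\approx\mu_2/2r$. In region $IV$ we have $A_i=\varepsilon_i+\sqrt{\varepsilon_i^2+|f|}$, so $A_1<A_2$. This contradicts $\beta>0$, and there is no collision. In region $II$ we have $B_i=\varepsilon_i+\sqrt{\varepsilon_i^2+|f|}$, so $B_2\approx\mu_2/r$ and $B_1\approx2M/\mu_1$. Hence
\begin{equation}
\gamma\approx\frac{\mu_1\mu_2}{4Mr}.
\end{equation}
This scenario is caused by self-gravity and is absent for radial test particles.

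The regions of the outer sectors follow from (\ref{jump}) and (\ref{lim}). In case 2) they are both $II$, since $r<2M_{L,R}$ and $r$ decreases. The result is given in Table~\ref{tab}. Scenarios of \cite{full} that differ only by a translation in $t$ share a row.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
Scenario in \cite{full} & $P$ & $\varepsilon_1,\varepsilon_2$ & $L,R$ for $\gamma\to\infty$ & Visibility threshold for $\gamma$\\ \hline
1, 2 & $I$ & $+,+$ & $I,II$ & $2M\varepsilon_1/\mu_2$\\ \hline
3, 4 & $II$ & $-,+$ & $II,II$ & always hidden\\ \hline
5, 6 & $III$ & $-,-$ & $II,III$ & always hidden\\ \hline
7, 8 & $IV$ & $+,-$ & $I,III$ & $2M\varepsilon_1/\mu_2$\\ \hline
resting observer & $II$ & $0,+$ & $I,II$ & always hidden\\ \hline
resting observer & $II$ & $-,0$ & $II,III$ & always hidden\\ \hline
resting observer & $IV$ & $+,0$ & $I,III$ & $2M\varepsilon_1/\mu_2$\\ \hline
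resting observer & $IV$ & $0,-$ & $I,III$ & $(M|\varepsilon_2|/\mu_2)^{1/2}$\\ \hline
absent ($r\to0$) & $II$ & $-,+$ & $II,II$ & always hidden\\ \hline
\end{tabular}
\caption{High energy collisions of two dust shells. In the fourth column, nonzero $\varepsilon_i$ are assumed to obey $|\varepsilon_i|>\mu_i/4M$. The last column is derived below and is given to leading order in $\mu_i/M$.}
\label{tab}
\end{table}

\subsection{Which scenarios are visible?}

We call an event visible if a causal curve joins it to our future null infinity. The right-moving ray from the collision bounds its causal future and stays in sector $R$, whatever the products of the collision are. This ray reaches infinity precisely when $A_R>0$. By (\ref{boost}) and (\ref{jump}), \emph{a collision is visible if and only if}
\begin{equation}
\mu_2e^\beta<rA_1 . \label{crit}
\end{equation}
So every scenario is hidden for sufficiently large $\gamma$.

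At the threshold, $A_2=\mu_2/r$ and $r=2M_R$. For light shells with $\varepsilon_1>0$ we have $A_1\approx2\varepsilon_1$, whence $\gamma\approx2M\varepsilon_1/\mu_2$. For $\varepsilon_1=0$ we have $|f|=A_2|B_2|\approx\mu_2|\varepsilon_2|/M$, whence $\gamma\approx(M|\varepsilon_2|/\mu_2)^{1/2}$. This gives the last column of the table.

We now eliminate $r$ from (\ref{crit}). If $r\le2M_R$, we simply replace $r$ by $2M_R$. Let $r>2M_R$. Then $f_R>0$ and $A_R>0$, so $B_2>B_R>0$ and $A_R/A_2>f_R/f$. Therefore
\begin{equation}
\frac{\mu_2}{A_2}=r\left(1-\frac{A_R}{A_2}\right)<\frac{2r(M_R-M)}{r-2M}\le2M_R ,
\end{equation}
where the last step is equivalent to $r\ge2M_R$. In both cases, every visible collision obeys
\begin{equation}
\mu_2e^\beta<2M_RA_1,\qquad E_{c.m.}^2<(\mu_1+\mu_2)^2+2M_R\,\mu_1A_1 . \label{sph}
\end{equation}
The first inequality turns into an equality at the threshold. If $P$ lies in region $I$, then $\mu_1A_1\le2\mu_1\varepsilon_1<2E_1$, and
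\begin{equation}
E_{c.m.}^2<(\mu_1+\mu_2)^2+4M_RE_1 . \label{sph2}
\end{equation}
Here $M_R$ is the mass measured at our infinity. No smallness of the shells was used in (\ref{crit})--(\ref{sph2}).

\section{Massless particles moving along a generic horizon\label{shock}}

In the visible scenarios with $\varepsilon_1>0$, a translation in $t$ keeps shell 1 at a fixed place on the diagram. Shell 2 is then pressed against the past horizon as $\gamma\to\infty$. The limiting configuration is the photon on the horizon discussed in \cite{full}. Its gravity can be treated exactly without spherical symmetry.

\subsection{Geometry of the horizon}

Let the background have a Killing vector $\xi$ with a bifurcate horizon of surface gravity $\kappa>0$. The bifurcation surface $S$ is compact, connected and orientable. Let $N$ be the branch that contains the past horizon of our region. We label its generators by $x\in S$ and use an affine parameter $U$ that vanishes on $S$. Then
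\begin{equation}
n=\partial_U,\qquad \xi=-\kappa Un\quad\text{on }N .
\end{equation}
As in the Kerr-Newman metric, we suppose that points of $N$ are visible precisely when $U<0$. We also suppose that the Einstein tensor obeys $G(l,n)\ge0$ on $S$, where $l$ is the second null normal, $l\cdot n=-1$. This follows from the dominant energy condition.

The surface $N$ is totally geodesic, and its metric $h_{AB}$ does not depend on $U$. We can write
\begin{equation}
\nabla_nn=0,\qquad \nabla_An=\nabla_n\partial_A=\omega_An,\qquad
\nabla_A\partial_B=\Gamma^C_{AB}\partial_C+\Theta_{AB}n .
\end{equation}
The flow of $\xi$ multiplies $U$ by a constant. Hence $\omega_A$ does not depend on $U$, and $\Theta_{AB}$ is proportional to $U$. We put $h^{AB}\Theta_{AB}=-q(x)U$.

A section $U=-\psi(x)$ has tangent vectors $t_A=\partial_A-\psi_{,A}n$. With $D$ the covariant derivative on $S$,
\begin{equation}
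\nabla_{t_A}t_B=\Gamma^C_{AB}t_C+(\Theta_{AB}-D_AD_B\psi-\omega_A\psi_{,B}-\omega_B\psi_{,A})\,n .
\end{equation}
So the expansion $\theta=-h^{AB}l\cdot\nabla_{t_A}t_B$ along its outgoing null normal is exactly linear in $\psi$:
\begin{equation}
\theta=\mathcal L\psi\equiv-D^2\psi-2\omega\cdot D\psi+q\psi . \label{L}
\end{equation}
Thus $\mathcal L$ is the stability operator of the marginally trapped surface $S$ in the direction $-n$. Its coefficient is known \cite{ams}:
\begin{equation}
q=K-G(l,n)-D\cdot\omega-|\omega|^2, \label{q}
\end{equation}
where $K$ is the Gaussian curvature of $S$.

We assume that the horizon is strictly stable, i.e., some positive function $\varphi$ has $\mathcal L\varphi>0$. This will be checked for the Kerr-Newman metric. The maximum principle, applied to $Z/\varphi$, then shows that $\mathcal L$ is invertible and that $\mathcal LZ\ge0$ implies $Z>0$ or $Z\equiv0$.

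\subsection{Shift of the horizon}

Following Dray and 't Hooft \cite{dth}, we cut the space-time along $N$ and glue the halves back with a shift,
\begin{equation}
U_{\rm after}=U+Z(x).
\end{equation}
This map preserves $h_{AB}$, $n$ and $\omega$. The surface current and pressure of a null shell are given by the jumps of $\omega_A$ and $\omega(n)$ \cite{bi}, so they vanish. If there is a background electromagnetic field, the pullbacks of $F$ and $*F$ to $N$ are preserved too, so no charge appears.

We obtain an exact solution with a shell of null dust on $N$. Its particles have momenta $kn$. Let $j(x)$ be the sum of their $k$ per unit area. By the Raychaudhuri equation, $\theta$ drops by $8\pi j$ across the shell. According to (\ref{L}) it changes from $\mathcal L\psi$ to $\mathcal L(\psi-Z)$. Hence
\begin{equation}
\mathcal LZ=8\pi j . \label{Z}
\end{equation}
Any smooth $j\ge0$, $j\not\equiv0$, is allowed and gives a unique $Z>0$. For the Kerr-Newman metric such shock waves were constructed in \cite{bs}, and their resemblance to the stability problem was noted in \cite{huber}.

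The causal future of a point of $N$ lies in the later half of the space-time, which is an undisturbed copy of the background. Therefore the point $U=-\psi$ on the generator $x$ is visible if and only if
\begin{equation}
\psi>Z(x). \label{vis}
\end{equation}

\section{Upper bound on the energy of visible collisions\label{bound}}

Let an outgoing test particle with momentum $p$ and mass $m$ reach $N$ at $U=-\psi<0$. Its corotating energy before the crossing is $E_1=-\xi\cdot p=-\kappa\psi\,n\cdot p$. In the Kerr metric this is the energy at infinity minus the product of the angular momentum and the angular velocity of the horizon. For a collision with a particle of the shell,
\begin{equation}
s\equiv E_{c.m.}^2-m^2=-2k\,n\cdot p=\frac{2kE_1}{\kappa\psi}. \label{s}
\end{equation}
The divergence at $\psi\to0$ is the one examined in \cite{full}.

Now take any collection of outgoing test particles with total corotating energy $E$. Their masses, angular momenta, and places and times of crossing are arbitrary. Consider any set of visible collisions in which each particle takes part at most once. We treat matter as continuous and let $d\mathcal N$ count the collisions. The condition just stated implies
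\begin{equation}
\int E_1\,d\mathcal N\le E,\qquad \int k\,\Phi(x)\,d\mathcal N\le\int_Sj\,\Phi\,dA\quad\text{for all }\Phi\ge0 .
\end{equation}
The quantity of interest is
\begin{equation}
\mathcal E=\int\sqrt s\,d\mathcal N .
\end{equation}
It bounds the sum of $E_{c.m.}-m$ over these collisions. Using the Cauchy-Schwarz inequality and then (\ref{vis}) and (\ref{Z}), we find
\begin{equation}
\mathcal E^2\le\int E_1\,d\mathcal N\int\frac{2k}{\kappa\psi}\,d\mathcal N
\le\frac{2E}{\kappa}\int_S\frac jZ\,dA=\frac{E}{4\pi\kappa}\int_S\frac{\mathcal LZ}{Z}\,dA . \label{cs}
\end{equation}

For each $Z$ this estimate is optimal. To see this, let the outgoing particles cross $N$ at $\psi=(1+\delta)Z$. Pair every particle of the shell with one of energy $E_1=\lambda k/Z$, where the constant $\lambda$ is as small as we wish. Then $\mathcal E^2$ equals the right hand side of (\ref{cs}) divided by $1+\delta$. Thus the supremum of $\mathcal E^2/E$ over all configurations is
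\begin{equation}
C=\frac1{4\pi\kappa}\sup\left\{\int_S\frac{\mathcal LZ}{Z}\,dA:\ Z>0,\ \mathcal LZ\ge0\right\}. \label{C}
\end{equation}

It remains to show that no profile of the shell makes this quantity large. From (\ref{L}) and (\ref{q}),
\begin{equation}
\frac{\mathcal LZ}{Z}=K-G(l,n)-D\cdot(\omega+D\ln Z)-|\omega+D\ln Z|^2 .
\end{equation}
This identity is familiar from the theorems on horizon topology \cite{hawking,gs}. The divergence integrates to zero, and $\int K\,dA\le4\pi$ by the Gauss-Bonnet theorem. So the integral in (\ref{C}) is at most $4\pi$.

We arrive at the main statement. \emph{For any strictly stable horizon of the type described, any distribution of massless matter on it and any outgoing test particles, the visible collisions obey}
\begin{equation}
\mathcal E^2\le CE\le\frac E\kappa , \label{thm}
\end{equation}
\emph{and the constant $C$ of (\ref{C}) cannot be decreased.}

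The amount of matter in the shell has dropped out. More matter increases the energy available in (\ref{s}), but it shifts the horizon in the same proportion. For the Schwarzschild metric $\omega=0$ and $q=K$, so a constant $Z$ gives $C=1/\kappa=4M$. This agrees with (\ref{sph2}) and shows that nonspherical configurations cannot do better than spherical ones.

\section{Kerr-Newman background\label{kn}}

The bound $E/\kappa$ diverges in the extremal limit. We now show that $C$ does not, and we find its exact value.

\subsection{Stability operator}

Let $a$ be the rotation parameter and $Q$ the charge, with $a^2+Q^2<M^2$. In this section $r$ is the radius of the outer horizon and $z$ is the cosine of the polar angle. We put
\begin{equation}
b=r^2+a^2,\qquad \rho^2=r^2+a^2z^2,\qquad \kappa=\frac{r^2-a^2-Q^2}{2rb}.
\end{equation}
On $S$ we have $dA=b\,dz\,d\phi$ and $h_{\phi\phi}=b^2(1-z^2)/\rho^2$. For an axisymmetric function, $D^2w=[(1-z^2)w'/\rho^2]'$, where the prime denotes $d/dz$. Also,
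\begin{equation}
K=\frac{b(r^2-3a^2z^2)}{\rho^6},\qquad G(l,n)=\frac{Q^2}{\rho^4};
\end{equation}
see \cite{smarr} for the first formula.

We normalize $n$ on $S$ to have a constant product with the unit normal of a Boyer-Lindquist slice. Then $\omega$ is, up to sign, the mixed component of the extrinsic curvature of that slice. It has only a $\phi$ component, $|\omega_\phi|=h_{\phi\phi}\,b\,|\partial_r\Omega|/2\rho^2$, where $\Omega=-g_{t\phi}/g_{\phi\phi}$. On the horizon $\partial_r\Omega=-2a(r+\kappa\rho^2)/b^2$. Hence $D\cdot\omega=0$ and
\begin{equation}
q=\frac{b(r^2-3a^2z^2)-a^2(1-z^2)(r+\kappa\rho^2)^2}{\rho^6}-\frac{Q^2}{\rho^4}. \label{qk}
\end{equation}

Direct differentiation gives $-\rho^5D^2\rho=-a^2r^2+3a^2r^2z^2+2a^4z^2$. Adding $b(r^2-3a^2z^2)-a^2r^2(1-z^2)$ to this expression, we get $(r^2-a^2)\rho^2$. Therefore
\[
\rho\mathcal L\rho=\frac{r^2-a^2-Q^2}{\rho^2}-a^2(1-z^2)\left(\frac{2\kappa r}{\rho^2}+\kappa^2\right).
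\]
Since $r^2-a^2-Q^2=2\kappa rb$ and $b-a^2(1-z^2)=\rho^2$, this reduces to
\begin{equation}
\rho\mathcal L\rho=W\equiv2\kappa r-\kappa^2a^2(1-z^2). \label{W}
\end{equation}
As $\kappa r\le1/2$ and $|a|<r$, we have $W>0$. So the horizon is strictly stable.

\subsection{Exact value of the constant}

For a smooth axisymmetric function $w=\rho g$, eq.~(\ref{W}) and integration by parts give
\begin{equation}
F[w]\equiv\int_S(|Dw|^2+qw^2)\,dA=2\pi b\,J[g],\qquad
J[g]=\int_{-1}^1\left[(1-z^2)g'^2+Wg^2\right]dz .
\end{equation}
Let $F_*$ be the infimum of $F$ over such functions with $w\ge1$. We will show that $4\pi\kappa C=F_*$.

First, let $Z=e^H$ be admissible in (\ref{C}), not necessarily axisymmetric, and let $w\ge1$. Since $\mathcal LZ\ge0$,
\begin{align}
\int_S\frac{\mathcal LZ}Z\,dA&\le\int_Sw^2\left(-D^2H-|DH|^2-2\omega\cdot DH+q\right)dA\nonumber\\
&=F[w]-\int_S|wDH-Dw|^2dA\le F[w].
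\end{align}
The term with $\omega$ drops out because $D\cdot(w^2\omega)=0$. Thus $4\pi\kappa C\le F_*$.

For the opposite inequality, we use units in which $r=1$ and consider the equation
\begin{equation}
\mathcal LZ=Z^{-\nu-1},\qquad \nu>0 .
\end{equation}
By (\ref{W}), $\delta\rho$ is a subsolution and $\rho/\delta$ is a supersolution for small $\delta$. Monotone iteration gives a smooth, positive, axisymmetric solution, which is admissible in (\ref{C}). At its minimum, $Z^{-\nu-1}\le qZ$. Hence $Z\ge c_\nu\equiv(\max q)^{-1/(\nu+2)}$ everywhere, and $Z/c_\nu$ is a trial function for $F_*$. By the H\"older inequality,
\begin{equation}
c_\nu^2F_*\le F[Z]=\int_SZ^{-\nu}dA\le(4\pi b)^{\frac2{\nu+2}}\left(\int_SZ^{-\nu-2}dA\right)^{\frac\nu{\nu+2}} .
\end{equation}
The last integral equals $\int(\mathcal LZ/Z)\,dA\le4\pi\kappa C$. Letting $\nu\to\infty$, we have $c_\nu\to1$ and obtain $F_*\le4\pi\kappa C$.

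As a result, for all nonextremal values of the parameters,
\begin{equation}
C=\frac b{2\kappa}\,\inf_{g\ge1/\rho}J[g]. \label{Cex}
\end{equation}
The trial function $g=1/r$ and the relation $b=2Mr-Q^2$ give
\begin{equation}
C\le\left(4M-\frac{2Q^2}r\right)\left(1-\frac{\kappa a^2}{3r}\right)\le4M . \label{4M}
\end{equation}
This completes the proof of (\ref{main}).

\subsection{Particular cases}

If $q\ge0$ everywhere, $Z=1$ is admissible in (\ref{C}) and gives the same value as the trial function $w=1$. Then $C=(4\pi\kappa)^{-1}\int q\,dA$.

(i) For the Reissner-Nordstr\"om metric $q=2\kappa/r$, so $C=2r$.

(ii) Let $Q=0$ and $|a|\le\sqrt3M/2$, i.e., $a^2\le r^2/3$. Then $r^2-3a^2z^2\ge r^2(1-z^2)$. Also $\kappa\rho^2\le r/2$, so $a^2(r+\kappa\rho^2)^2\le3r^4/4<br^2$. Thus $q\ge0$ by (\ref{qk}), and
\begin{equation}
C=\frac1\kappa\left[1-\frac{a^2b}2\int_{-1}^1\frac{(1-z^2)(r+\kappa\rho^2)^2}{\rho^6}\,dz\right].
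\end{equation}
This equals $4M$ for $a=0$ and $(3+\pi/3\sqrt3)M$ for $|a|=\sqrt3M/2$.

(iii) Let $\kappa\to0$ with $r$ fixed. In (\ref{Cex}) it is enough to consider $g$ with $J[g]\le4\kappa/r$. For them the Cauchy-Schwarz inequality gives
\[
|g(z)-g(0)|^2\le\frac{4\kappa}{r}\,\mathrm{artanh}|z| .
\]
Since $g(0)\ge1/r$ and $W\ge2\kappa r-\kappa^2a^2$, it follows that $J[g]\ge(4\kappa/r)(1-o(1))$. Together with (\ref{4M}), this shows that $C-2b/r\to0$. For the Kerr metric, $C\to4M$ as $|a|\to M$.

\section{Collisions off the horizon when both shells gravitate\label{both}}

In Secs.~\ref{shock}--\ref{kn} the outgoing particles were test ones, and the other particles moved exactly on the horizon. Both restrictions can be relaxed if visibility is replaced by a local condition.

Consider any solution in which two shells of null dust cross on a closed space-like surface $\Sigma$. Suppose that the sector between them before the crossing is a piece of our background. Let $l$ and $n$ be the outgoing and ingoing null normals of $\Sigma$, with $l\cdot n=-1$. We assume $-\xi\cdot l>0$ and normalize $l$ by $-\xi\cdot l=1$. If the momenta of the shells per unit area are $\alpha l$ and $jn$, then
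\begin{equation}
E=\int_\Sigma\alpha\,dA,\qquad \mathcal E=\int_\Sigma\sqrt{2\alpha j}\,dA .
\end{equation}
Let $\theta$ be the expansion of $\Sigma$ along $l$ in the background. On the outer side of the ingoing shell the expansion is $\theta-8\pi j$. Suppose it is nowhere negative, so that no part of $\Sigma$ is outer trapped. The Cauchy-Schwarz inequality then gives the exact bound
\begin{equation}
\mathcal E^2\le2E\int_\Sigma j\,dA\le\frac E{4\pi}\int_\Sigma\theta\,dA . \label{two}
\end{equation}
It holds for arbitrarily heavy shells and any outcome of the collision.

Now let such surfaces approach the horizon. By this we mean that, after suitable translations along $\xi$, they converge in $C^2$ to a smooth section $U=-\psi<0$ of $N$. This describes the nonspherical versions of scenarios 1, 2, 7 and 8, including collisions near the bifurcation surface. With the present normalization of $l$, eq.~(\ref{L}) gives $\theta\to\mathcal L\psi/(\kappa\psi)$ uniformly. Since $\theta\ge8\pi j\ge0$, the function $\psi$ is admissible in (\ref{C}). Therefore
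\begin{equation}
\limsup\frac{\mathcal E^2}E\le C ,
\end{equation}
with the same constant as before.

\section{Conclusions\label{concl}}

We have extended the classification of \cite{full} to self-gravitating dust shells. Self-gravity does not prevent unbounded growth of $E_{c.m.}$, and it even adds a scenario near the singularity. However, every scenario becomes hidden at the threshold (\ref{crit}).

For visible events, kinematic censorship can thus be replaced by a quantitative statement. The summed energy of visible collisions on a white hole horizon cannot exceed $\sqrt{E/\kappa}$. For the Kerr-Newman metric it cannot exceed $2\sqrt{ME}$, and the optimal coefficient is given by (\ref{Cex}). In particular, suppose there are $\mathcal N$ visible collisions, each with $\sqrt s\ge E_*$ and with an outgoing particle of corotating energy at most $E_1$. Then
\begin{equation}
E_*\le2\sqrt{ME_1/\mathcal N}.
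\end{equation}
The attainable energy grows as $M^{1/2}$, to be compared with $M^{1/4}$ for the BSW effect with back-reaction \cite{knt,hod}.

Our results refer to thin shells with continuous densities. Without spherical symmetry, true visibility was established only for test outgoing particles. When both shells gravitate, we used the local condition of Sec.~\ref{both} instead. Exactly extremal horizons and inner horizons lie outside our assumptions and need a separate analysis.

\end{document}
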